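# Short proofs of the Bressaud–Bufetov–Hubert theorems on substitutions with an eigenvalue of modulus one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bressaud, Bufetov and Hubert studied the ergodic sums of an eigenvector of a primitive substitution whose eigenvalue has modulus one. They proved that these sums have bounded limit inferior at every point. For constant length $d$ and eigenvalue $1$, they proved limit theorems along the times $\lfloor d^nt\rfloor$. We obtain the first result from one identity between words, and the limit theorems from one martingale with bounded increments. The shorter proof gives more: the central limit theorem holds for almost every $t$, with linear variance, whenever the eigenvector is not a coboundary.

## 1. Introduction

Let $\sigma$ be a primitive substitution on a finite alphabet $\mathcal A$, other than the one-letter substitution $a\mapsto a$. Then $|\sigma^k(a)|\to\infty$ for every letter $a$. A word is *legal* if it is a factor of some $\sigma^k(a)$. Let $X\subset\mathcal A^{\mathbb Z}$ be the set of sequences whose finite factors are all legal, and let $T$ be the shift. Write $x_{[m,n)}=x_m\cdots x_{n-1}$.

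Extend a function $\gamma:\mathcal A\to\mathbb C$ additively to words, and put
$$S_n\gamma(x)=\gamma(x_{[0,n)}),\qquad \|\gamma\|=\max_a|\gamma(a)|.$$
We assume that $\gamma$ is an eigenvector of the substitution matrix with eigenvalue $\theta$, that is,
$$\gamma(\sigma(w))=\theta\,\gamma(w)\quad\text{for every word }w.$$
We call $\gamma$ a *coboundary* if $S_n\gamma(x)$ is bounded in $n$ and $x$. By the Gottschalk–Hedlund theorem, this agrees with the usual definition.

**Theorem A.** *Suppose $|\theta|=1$. Let $R$ be such that every legal word of length $R$ contains every letter. Then for every $x\in X$,*
$$\liminf_{n\to\infty}|S_n\gamma(x)|\le R\|\gamma\|,\qquad \liminf_{n\to\infty}|S_n\gamma(T^{-n}x)|\le R\|\gamma\|.$$

Let $\mu$ be the unique $T$-invariant probability measure on $X$. We count $\delta_0=N(0,0)$ as a normal law.

**Theorem B.** *Suppose that $\sigma$ has constant length $d$, that $\theta=1$, and that $\gamma$ is real. For $t\in[0,1]$, regard $Z_n(t)=S_{\lfloor d^nt\rfloor}\gamma$ as a random variable on $(X,\mu)$.*

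1. *If $t$ is rational, that is, has eventually periodic digits in base $d$, then $Z_n(t)/\sqrt n$ converges in law to a finite mixture $\nu_t$ of centred normal laws. Moreover, $\nu_t=\delta_0$ if and only if $\operatorname{Var}Z_n(t)$ is bounded.*
2. *There is a constant $c\ge0$ such that, for Lebesgue almost every $t$,*
$$\frac{\operatorname{Var}Z_n(t)}{n}\to c\qquad\text{and}\qquad \frac{Z_n(t)}{\sqrt n}\Rightarrow N(0,c).$$
3. *The following are equivalent: $\gamma$ is a coboundary; $\nu_t=\delta_0$ for every rational $t$; $c=0$.*

### Previous results

Theorem A is Theorem 1.1 of Bressaud, Bufetov and Hubert [BBH]. (We use the numbering of the June 2011 arXiv version.) The convergence in B(1) is their Theorem 1.2. The last sentence of that theorem, on trivial limits, needs a correction, which we explain in Section 4.

For almost every $t$, their Theorems 1.3 and 1.9 give a central limit theorem with
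$$\alpha_1n^{4/5}\le\operatorname{Var}Z_n(t)\le\alpha_2n.$$
They assume that an auxiliary Markov chain is recurrent, aperiodic and of positive variance. Their Conjecture 1.4(2) asks for the central limit theorem without this assumption.

Later work treats neighbouring problems. Trujillo and Ulcigrai [TU] prove an analogue of Theorem A for almost every interval exchange. Paquette and Son [PS] prove central limit theorems for substitutions in which the point is fixed and the time is random. Analogues of B(2) are known for rotations [CL] and for the sum of digits [EH, HJR]. I know of no earlier proofs of the theorems of [BBH] that are simpler than the original ones.

### What is new

*Theorem A.* The proof in [BBH, §3] uses the infinite prefix–suffix expansion of $x$. It needs a second argument, through periodic points of $\sigma$, when the expansion degenerates. We keep the cancellation behind their Lemma 3.1, but apply it directly to a repeated letter at a single scale. No expansion or case distinction is needed.

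*Theorem B.* Following [BBH], we track the two ends of an orbit segment by a finite Markov chain. This chain can be reducible, which is the main difficulty in [BBH, §§5–7]. Two observations remove it.

- For **fixed** digits of $t$, each end **separately** mixes uniformly. This suffices to approximate the sum by a martingale with bounded error.
- For **random** digits, the two ends **together** always form an irreducible chain. The ergodic theorem then gives the variance of the martingale.

These observations replace the decomposition into blocks of unbounded length, the adaptation of Dobrushin's theorem with its oscillation estimates, and the separate lower bound for the variance. An exact recursion replaces the Vershik model and the suspension flow. The linear growth of the variance in B(2), and the removal of the extra hypothesis, are new as far as I know.

Martingale approximation goes back to Gordin [G]. Combining it with the ergodic theorem for a random environment is a standard method; see [K].

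## 2. Proof of Theorem A

By primitivity, a legal word is a factor of $\sigma^m(a)$ for all large $m$. So for every $k$, it is a factor of $\sigma^k(w)$ for some legal $w$. In particular $R$ exists: if every $\sigma^q(a)$ contains every letter, take $R=2\max_a|\sigma^q(a)|$.

Fix $x\in X$ and $k\ge1$, and apply this remark to a long window of $x$. Around the origin, $x$ reads
$$\sigma^k(w_{-R})\cdots\sigma^k(w_0)\cdots\sigma^k(w_R),$$
where $w_{-R}\cdots w_R$ is legal and position $0$ lies in the block $\sigma^k(w_0)$. Let $P$ be the part of that block before position $0$.

Choose $1\le m\le R$ with $w_m=w_0$. Put $u=w_0\cdots w_{m-1}$ and $n=|\sigma^k(u)|$. The block $\sigma^k(w_m)$ also begins with $P$, so
$$P\,x_{[0,n)}=\sigma^k(u)\,P. \tag{1}$$
Apply $\gamma$ and cancel $\gamma(P)$:
$$|S_n\gamma(x)|=|\theta^k\gamma(u)|\le R\|\gamma\|.$$

For the backward sums, choose $1\le m\le R$ with $w_{-m}=w_0$, and put $u=w_{-m}\cdots w_{-1}$ and $n=|\sigma^k(u)|$. Then $P\,x_{[-n,0)}=\sigma^k(u)\,P$, which gives the same bound.

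In both cases $n\ge\min_a|\sigma^k(a)|$, which tends to infinity with $k$. ∎

The times $n$ do not depend on $\gamma$. The proof therefore also bounds linear combinations of such eigenvectors, as is needed for affine interval exchanges in [BBH, Corollary 1.5].

## 3. Proof of Theorem B

We use Birkhoff's ergodic theorem, elementary facts about finite Markov chains, and the following two textbook results.

**Primitive substitutions** [Q, Chapter 5]. Every legal word occurs in every sufficiently long legal word. The invariant probability measure $\mu$ is unique and has full support.

**Martingale central limit theorem** (a special case of [HH, Theorem 3.2]). Let $(\xi_n)$ be uniformly bounded martingale differences, and put
$$M_n=\sum_{k=1}^n\xi_k,\qquad Q_n=\frac1n\sum_{k=1}^n\xi_k^2 .$$
If $Q_n$ converges almost surely to a random variable $Q$, then $M_n/\sqrt n\Rightarrow\sqrt Q\,\mathcal N$, where $\mathcal N$ is standard normal and independent of $Q$.

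The proof in [BBH] also relies on the martingale central limit theorem of [HH].

### Step 1. An exact recursion

Let $D=\{0,\dots,d-1\}$. Let $x$ have law $\mu$, and let $j$ be uniform on $D$ and independent of $x$. Since $T^d\sigma=\sigma T$, the law of $T^j\sigma(x)$ is $T$-invariant. Hence
$$T^j\sigma(x)\ \text{ has law }\mu. \tag{2}$$
In particular $\mathbb E\gamma(x_0)=d^{-1}\mathbb E\gamma(\sigma(x_0))=d^{-1}\mathbb E\gamma(x_0)$. As $d\ge2$, all the sums $S_N\gamma$ have mean zero.

Let $L$ be the set of legal two-letter words. For $w\in L$ and $0\le i\le 2d-2$, define:

- $w\cdot i\in L$, the two-letter word starting at position $i$ of $\sigma(w)$, with positions counted from $0$;
- $p(w,i)$, the value of $\gamma$ on the prefix of $\sigma(w)$ of length $i$.

Let $u=x_0x_1$ and $v=x_Nx_{N+1}$ be the words at the two ends of the segment $[0,N)$. Given $j,e\in D$, replace $(x,N)$ by $(T^j\sigma(x),\,dN+e)$. The new end words are $u\cdot j$ and $v\cdot(j+e)$. Since $\gamma\circ\sigma=\gamma$,
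$$S_{dN+e}\gamma(T^j\sigma(x))=S_N\gamma(x)+p(v,j+e)-p(u,j). \tag{3}$$

Now fix a digit sequence $\tau=(\tau_1,\tau_2,\dots)$, and let $j_1,j_2,\dots$ be independent and uniform on $D$. Starting from a state $Y_0$ independent of the $j_n$, define a Markov chain $Y_n=(U_n,V_n)$ on $L\times L$ by
$$U_n=U_{n-1}\cdot j_n,\qquad V_n=V_{n-1}\cdot(j_n+\tau_n).$$
Put
$$g_n=p(V_{n-1},j_n+\tau_n)-p(U_{n-1},j_n),\qquad G_n=g_1+\dots+g_n .$$
We write $\mathbb P^\tau_y$ and $\mathbb E^\tau_y$ when $Y_0=y$.

Let $N_0\in\{0,1\}$ and $N_n=dN_{n-1}+\tau_n$. Take $x$ with law $\mu$ and $Y_0=(x_0x_1,\,x_{N_0}x_{N_0+1})$. Iterating (2) and (3) gives
$$S_{N_n}\gamma\ \overset{\text{law}}{=}\ S_{N_0}\gamma(x)+G_n. \tag{4}$$
If $N_0=\lfloor t\rfloor$ and $\tau$ is the digit sequence of the fractional part of $t$, then $N_n=\lfloor d^nt\rfloor$, and the left side is $Z_n(t)$.

### Step 2. Two reachability properties

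Choose $r$ so that every legal word of length $d^r$ contains every word of $L$. Let $J$ and $K$ be the integers in $[0,d^r)$ with base-$d$ digits $j_1\cdots j_r$ and $\tau_1\cdots\tau_r$. By induction on the number of steps, $U_r$ is the word at position $J$ of $\sigma^r(U_0)$, and $V_r$ is the word at position $J+K$ of $\sigma^r(V_0)$. Therefore, from any initial state:

**(a)** For any fixed $\tau$, a suitable choice of $J$ gives $V_r$ any prescribed value. The same holds for $U_r$.

**(b)** A suitable choice of both $J$ and $K$ gives the pair $(U_r,V_r)$ any prescribed value. Indeed, choose $J$ to obtain $U_r$, and then choose $K$ to obtain $V_r$.

### Step 3. The martingale

For fixed $\tau$, each of $(U_n)$ and $(V_n)$ is itself a Markov chain. By (a), all their $r$-step transition probabilities are at least $d^{-r}$. So for either chain, the total variation distance between two laws shrinks by a factor of at most $1-d^{-r}$ every $r$ steps.

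The expectation of $g_n$ depends only on the separate laws of $U_{n-1}$ and $V_{n-1}$. Thus changing the law of $Y_0$ changes $\mathbb Eg_n$ by at most $C\rho^n$, where $C$ and $\rho<1$ do not depend on $\tau$. For the initial law in (4) we have $\mathbb Eg_n=0$, because all ergodic sums have mean zero. Hence $|\mathbb E_y^\tau g_n|\le C\rho^n$ for all $y$ and $\tau$, and
$$h(y,\tau)=\sum_{n\ge1}\mathbb E^\tau_y\,g_n$$
is a bounded measurable function.

Write $\tau^{(n)}=(\tau_{n+1},\tau_{n+2},\dots)$. The Markov property gives
$$h(y,\tau)=\mathbb E_y^\tau\big[g_1+h(Y_1,\tau^{(1)})\big].$$
So for every $\tau$ and every initial law, the variables
$$\xi_n=g_n+h(Y_n,\tau^{(n)})-h(Y_{n-1},\tau^{(n-1)})$$
are uniformly bounded martingale differences for the filtration generated by $Y_0,j_1,\dots,j_n$. Each $\xi_n$ is the same function of $(Y_{n-1},j_n,\tau^{(n-1)})$. Their sum $M_n$ satisfies
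$$|M_n-G_n|\le H:=2\sup|h|. \tag{5}$$

By (4) and (5), $Z_n(t)$ has the law of $M_n$ plus a uniformly bounded term. Also $\mathbb EM_n^2=n\,\mathbb EQ_n$, by orthogonality of the $\xi_k$. The martingale central limit theorem and bounded convergence now give:
$$\text{if } Q_n\to Q \text{ a.s., then}\quad \frac{Z_n(t)}{\sqrt n}\Rightarrow\sqrt Q\,\mathcal N\quad\text{and}\quad\frac{\operatorname{Var}Z_n(t)}n\to\mathbb EQ. \tag{6}$$
It remains to find the limit of $Q_n$.

### Step 4. Rational $t$: proof of B(1)

For rational $t$, the sequence $\tau$ has finitely many shifts. So $(Y_{n-1},j_n,\tau^{(n-1)})$ is a homogeneous Markov chain on a finite set, and $\xi_n$ is a function $\xi$ of its state.

Almost surely this chain enters a recurrent class, and $Q_n$ then converges to the stationary mean of $\xi^2$ on that class. The limit $Q$ takes finitely many values. By (6), $\nu_t$ exists and is a finite mixture of centred normal laws.

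If $\nu_t\ne\delta_0$, then $\mathbb EQ>0$ and the variance grows linearly. If $\nu_t=\delta_0$, then $\xi$ vanishes on every recurrent class that can be reached. The expected time spent in transient states is finite, so $\mathbb EM_n^2=\sum_{k\le n}\mathbb E\xi_k^2$ is bounded. Hence so is $\operatorname{Var}Z_n(t)$. ∎

### Step 5. Almost every $t$: proof of B(2)

Choose $t$ uniformly in $[0,1)$, independently of everything else. Its digits $\tau_n$ are independent and uniform on $D$. Then
$$W_n=(Y_{n-1},j_n,\tau_n)$$
is a homogeneous Markov chain on a finite set, and it is irreducible by (b). Moreover, $\xi_n$ is a fixed bounded measurable function of $(W_n,W_{n+1},\dots)$.

The stationary version of this chain is ergodic. By Birkhoff's theorem,
$$Q_n\to c:=\mathbb E_{\mathrm{stat}}\,\xi_1^2\quad\text{almost surely}.$$
The stationary law charges every state, so the same convergence holds for every initial law. By Fubini's theorem, for almost every $\tau$,
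$$Q_n\to c\quad\mathbb P_y^\tau\text{-almost surely, for every } y\in L\times L. \tag{7}$$
Now apply (6). ∎

### Step 6. Degeneracy: proof of B(3)

If $\gamma$ is a coboundary, then clearly every $\nu_t$ is $\delta_0$.

Next we show that if $c>0$, then some $\nu_t$ differs from $\delta_0$. Take $\tau$ satisfying (7), with $\tau_1=0$. By (5) and (7), there is an $m$ such that $\mathbb E_y^\tau G_m^2\ge(H+1)^2$ for every $y$.

Let $\tau'$ be the periodic repetition of $\tau_1\cdots\tau_m$. It is the digit sequence of a rational $t\in[0,1)$. Since $G_m$ involves only the first $m$ digits, (5) gives $\mathbb E_y^{\tau'}M_m^2\ge1$ for every $y$. Periodicity, the Markov property and orthogonality then give $\mathbb E_y^{\tau'}M_{km}^2\ge k$ for all $k$ and $y$. So $\operatorname{Var}Z_n(t)$ is unbounded, and $\nu_t\ne\delta_0$ by B(1).

Finally, suppose $c=0$. In the setting of Step 5, all the $\xi_n$ vanish almost surely under the stationary law, and hence under every initial law. By (4) and (5), for almost every $t\in[0,1)$ and every $n$, we have $|Z_n(t)|\le H$ almost everywhere.

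Every integer $N\ge0$ equals $\lfloor d^nt\rfloor$ for some $n$ and a whole interval of values of $t$. So $|S_N\gamma|\le H$ almost everywhere. Since $S_N\gamma$ is continuous and $\mu$ has full support, this bound holds everywhere. Thus $\gamma$ is a coboundary. ∎

## 4. The statements of [BBH]

**Theorem 1.1** is Theorem A, with $C=R\|\gamma\|+1$.

**Theorem 1.9.** If $\gamma$ is not a coboundary, Theorem B gives $c>0$ and, for almost every $t$,
$$\operatorname{Var}Z_n(t)\sim cn,\qquad \frac{Z_n(t)}{\sqrt{\operatorname{Var}Z_n(t)}}\Rightarrow N(0,1). \tag{8}$$
This contains both conclusions of Theorem 1.9, with the exponent $4/5$ improved to $1$.

It remains to check that their hypotheses exclude coboundaries. They assume that a certain function $G_{\tau_0}$ has unbounded sums along paths of their chain. By its definition and the relation $\gamma\circ\sigma=\gamma$, each such sum equals $\gamma(S)+\gamma(P)$. Here $S$ is a suffix of some $\sigma^m(a)$, and $P$ is a prefix of some $\sigma^m(bb')$, for letters $a,b,b'$. These quantities are bounded when $\gamma$ is a coboundary, as required.

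**Theorem 1.3** asserts that infinitely many substitutions satisfy these conclusions. For $k\ge1$ and $d=2k+1$, take
$$\sigma(a)=a^{k+1}b^k,\qquad\sigma(b)=a^kb^{k+1},\qquad\gamma(a)=1,\quad\gamma(b)=-1. \tag{9}$$
Then $\gamma\circ\sigma=\gamma$. The word $\sigma^n(a)$ begins with $\sigma^{n-1}(a)\sigma^{n-2}(a)\cdots\sigma(a)a$, on which $\gamma$ equals $n$. So $\gamma$ is not a coboundary, and (8) holds.

**Theorem 1.2.** The convergence and the form of the limit are given by B(1). The theorem ends by saying that the limit is trivial if and only if $\gamma$ is a coboundary. For a single fixed $t$, this is false even when $t>0$. The authors themselves note that the sums can stay bounded for special values of $t$.

For a concrete example, take (9). The words $\sigma^n(a)$ and $\sigma^n(b)$ differ in exactly one position. Any legal word of length $d^n$ is a suffix of one of these words followed by the complementary prefix of one of them. Hence $|S_{d^n}\gamma|\le3$ and $\nu_{1/d}=\delta_0$, although $\gamma$ is not a coboundary.

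The sentence is true when triviality is required for all rational $t$, and this is B(3). For a single $t$, the criterion is the one in B(1).

**Conjecture 1.4.** Its second part is the convergence in (8), now proved whenever $\gamma$ is not a coboundary. Some such restriction is necessary: for $a\mapsto aba$, $b\mapsto bab$ and $\gamma=(1,-1)$, all sums lie in $\{-1,0,1\}$.

Its first part asks for a value of $t$ at which the central limit theorem fails. Choose a legal word $w_0\cdots w_N$ with $N\ge1$ and $w_N=w_0$, and choose $m$ with $t=N/d^m\le1$. If $x_{[0,N+1)}=w_0\cdots w_N$, identity (1) gives
$$S_{d^nN}\gamma(T^J\sigma^n(x))=\gamma(w_0\cdots w_{N-1})\qquad(0\le J<d^n).$$
By (2), applied $n$ times, every $Z_{n+m}(t)$ therefore has an atom of mass at least $\mu([w_0\cdots w_N])>0$. So no normalisation of $Z_n(t)$ converges in law to $N(0,1)$.
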